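\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\pf{\noindent {\it Proof.} }
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Res}{Res}
\def\M{\mathcal{M}}

\begin{document}
\begin{center}
{\Large\bf Distribution of crossings in matchings and partitions\\[2mm] on arbitrary point sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
We prove that, among all sets of $2n$ points in general position in the plane, convex position minimizes the number of perfect matchings with at most $k$ crossings, for every $k$. Thus the number of crossings of a random matching on any such set is stochastically dominated by the Touchard--Riordan distribution. This was known for five values of $k$. We prove the same for the largest number of pairwise crossing edges, for shortest paths on any Riemannian surface, and, in the plane, for set partitions of any fixed type. The symmetry between crossings and nestings found by Klazar and by Kasraoui and Zeng is a case of equality. The inequality fails for some topological drawings.

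\section{Introduction}

A \emph{matching} of $[2n]:=\{1,\ldots,2n\}$ is a partition of this set into $n$ pairs, called \emph{edges}. We write $\M_{2n}$ for the set of these matchings. Two edges $\{a<b\}$ and $\{c<d\}$ form a \emph{crossing} if $a<c<b<d$, and a \emph{nesting} if $a<c<d<b$. For $M\in\M_{2n}$, let $\cro(M)$ and $\nes(M)$ count its crossings and nestings, and let $\CR(M)$ be the largest number of pairwise crossing edges of $M$.

More generally, crossings can be counted in a \emph{drawing} $D$ of the complete graph $K_{2n}$ on a surface. The vertices $1,\ldots,2n$ are then distinct points, and each edge is a simple arc with no vertex in its interior. We require that two edges have at most one common point, which is a common endpoint or a proper crossing, and that no three edges pass through the same crossing. Let $\cro_D(M)$ be the number of pairs of edges of $M$ that cross in $D$, and let $\CR_D(M)$ be the largest number of edges of $M$ that cross pairwise in $D$.

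A set $P$ of $2n$ points of the plane in \emph{general position} (no three on a line) defines a drawing by straight segments. Here we tacitly remove triple crossings by a small perturbation, which does not change the crossing pairs. If the points lie in order on a parabola, we get the \emph{convex drawing}, whose statistics are $\cro$ and $\CR$. For example, $\sum_M q^{\cro_P(M)}$ equals $5+6q+3q^2+q^3$ for a convex hexagon, and $5+10q$ for a regular pentagon with its centre.

Fix $D$ and $M$. The crossings between edges of $M$ cut these edges into pieces, which we call \emph{segments} of $M$. Four distinct segments end at each crossing, and they can be paired in three ways (Figure~1). Once a pairing is chosen at every crossing, the segments link up into $n$ \emph{trails} joining the vertices two by two, and possibly some closed trails. A trail may pass twice through a crossing.

\begin{figure}[h]
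\begin{center}
{\setlength{\unitlength}{1mm}
\begin{picture}(72,12)(0,0)
\put(0,0){\line(1,1){12}}\put(0,12){\line(1,-1){12}}
\qbezier(30,0)(38,6)(30,12)\qbezier(42,0)(34,6)(42,12)
\qbezier(60,0)(66,8)(72,0)\qbezier(60,12)(66,4)(72,12)
\end{picture}}
\end{center}
\caption{\small The trivial pairing and the two other pairings at a crossing}
\end{figure}

\begin{defn}
A \emph{resolution} of $M$ is a choice $\sigma$ of pairings that produces no closed trail. The endpoints of its trails form a matching $\mu(\sigma)$. The resolution is \emph{trivial} if its trails are the edges of $M$. The drawing $D$ is \emph{taut} if $\M_{2n}$ has a linear order in which $\mu(\sigma)<M$ for every $M$ and every nontrivial resolution $\sigma$ of $M$. It is \emph{full} if any four vertices are the endpoints of two crossing edges.
\end{defn}

A straight-line drawing is taut, because a nontrivial resolution leads to a matching of smaller total length. The convex drawing is taut and full.

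Much is known about the convex drawing. The distribution of $\cro$ was found by Touchard~\cite{Tou} and Riordan~\cite{Ri}. Klazar~\cite{Kl} showed that the pair $(\cro,\nes)$ is symmetrically distributed, and Kasraoui and Zeng~\cite{KZ} extended this to set partitions of each fixed type. Chen, Deng, Du, Stanley and Yan~\cite{Chen} described the distribution of $\CR$.

For other point sets no formulas of this kind are available, and one asks whether the convex ones give sharp bounds. Garc\'{\i}a, Noy and Tejel~\cite{GNT} proved that convex position minimizes the number of matchings without crossings, and Asinowski~\cite{As} determined the cases of equality. Aichholzer et al.~\cite{Ai} proved that it minimizes the number of matchings with at most $k$ crossings for $k\le2$. They also proved that it maximizes the numbers of matchings with $\binom n2$ and with $\binom n2-1$ crossings. To our knowledge all other values of $k$ were open. One difficulty is that undoing a crossing can create many new ones when the points are not in convex position.

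Our main theorem settles all values of $k$, in every taut drawing.

\begin{thm}\label{thm:main}
Let $D$ be a taut drawing of $K_{2n}$. Then, for every $k$,
\begin{equation}\label{eq:main}
\#\{M\in\M_{2n}:\cro_D(M)\le k\}\ \ge\ \#\{M\in\M_{2n}:\cro(M)\le k\}.
\end{equation}
Equality holds for all $k$ if and only if $D$ is full.
\end{thm}

\begin{thm}\label{thm:max}
Let $D$ be a taut drawing of $K_{2n}$. Then, for every $k$,
\begin{equation}\label{eq:max}
\#\{M\in\M_{2n}:\CR_D(M)\le k\}\ \ge\ \#\{M\in\M_{2n}:\CR(M)\le k\}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:points}
For all $n$ and $k$, among the sets of $2n$ points in general position in the plane, those in convex position have the fewest matchings with at most $k$ crossings, and the fewest matchings without $k+1$ pairwise crossing edges.
\end{cor}

We shall see that drawings by shortest paths on Riemannian surfaces of any genus are taut. So are the separable drawings of \cite{AOV}, which include the pseudolinear and the two-page drawings. Some hypothesis on $D$ is necessary, since \eqref{eq:main} fails for a drawing of $K_6$ in the plane.

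There is also a version for permutations. The colouring in it is arbitrary.

\begin{thm}\label{thm:perm}
Colour $n$ vertices of a taut drawing $D$ of $K_{2n}$ red and the others blue. The number of red--blue matchings with $\cro_D\le k$ (resp.\ $\CR_D\le k$) is at least the number of permutations of $[n]$ with at most $k$ inversions (resp.\ with no decreasing subsequence of length $k+1$).
\end{thm}

We now turn to the set $\Pi_n$ of partitions of $[n]$, with the terminology of \cite{KZ}. The \emph{edges} of a partition join consecutive elements of its blocks. An element is an \emph{opener}, a \emph{closer}, a \emph{transient} or a \emph{singleton} according as it is a left endpoint only, a right endpoint only, both, or neither. These four sets form the \emph{type} of the partition, and $\Pi_n(\lambda)$ is the set of partitions of type $\lambda$. Two edges $\{a<b\}$ and $\{c<d\}$ form an \emph{alignment} if $b\le c$. The statistics $\cro$, $\nes$ and $\CR$ are defined as for matchings.

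Let $P$ consist of $n$ points in general position with distinct abscissae, numbered from left to right, and draw the edges of $\pi\in\Pi_n$ straight. If two edges do not form an alignment, then either they cross or one passes above the other. Let $\cro_P(\pi)$ and $\nes_P(\pi)$ count the pairs of these two kinds, and let $\CR_P(\pi)$ be the largest number of pairwise crossing edges. On a parabola with vertical axis these are $\cro$, $\nes$ and $\CR$.

\begin{thm}\label{thm:type}
For every such $P$ and every type $\lambda$, there are bijections $\psi$ and $\psi'$ from $\Pi_n(\lambda)$ to itself such that, for all $\pi$,
$$
\cro_P(\psi(\pi))\le\cro(\pi),\qquad \nes_P(\psi(\pi))\ge\nes(\pi),\qquad \CR_P(\psi'(\pi))\le\CR(\pi).
$$
\end{thm}

Kasraoui and Zeng constructed an involution $\varphi$ of $\Pi_n(\lambda)$ that exchanges $\cro$ and $\nes$. Since $\cro_P(\psi\varphi(\pi))\le\cro(\varphi(\pi))=\nes(\pi)\le\nes_P(\psi(\pi))$, the map $\psi\varphi\psi^{-1}$ gives the following form of their theorem for arbitrary point sets.

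\begin{cor}
There is a type-preserving involution $\varphi_P$ of $\Pi_n$ such that $\cro_P(\varphi_P(\pi))\le\nes_P(\pi)$ for all $\pi$.
\end{cor}

The proof of Theorem~\ref{thm:main} is algebraic. We define a graded module that does not depend on the drawing. A matching with $k$ crossings gives an element of degree $\binom n2-k$, through a sum over its resolutions. These elements are linearly independent if the drawing is taut, and they generate the module if it is also full. The theorem follows by comparing ranks.

The module is modelled on the description of equivariant cohomology by Goresky, Kottwitz and MacPherson~\cite{GKM}, and the sum on the expansion of a product of divided differences over subwords (compare \cite{Bi}). The underlying subspace arrangement was proved Cohen--Macaulay in characteristic zero by Etingof, Gorsky and Losev~\cite{EGL}; see also \cite{BCES}. Bases of matchings graded by crossings also occur in the nil-Brauer category of Brundan, Wang and Webster~\cite{BWW}. None of these results is needed below. Theorem~\ref{thm:max} adapts the Pfaffian straightening used by Rubey and Westbury~\cite{RW} in convex position, and it relies on their basis theorem.

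Sections 2 and 3 contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:max}, both in a stronger form. In Section 4 we give the examples of taut drawings, deduce Theorems~\ref{thm:perm} and~\ref{thm:type}, and make the bounds explicit.

\section{Proof of Theorem~\ref{thm:main}}

Let $K$ be an infinite field of characteristic $2$. For $N\in\M_{2n}$, put
$$
L_N=\{x\in K^{2n}:\ x_a=x_b\text{ for all }\{a,b\}\in N\}.
$$
This space has the coordinates $t_e:=x_a=x_b$, for $e=\{a,b\}\in N$. Two matchings $N$ and $N'$ are \emph{adjacent} if they have exactly $n-2$ common edges. If $e$ and $f$ are the other two edges of $N$, then $L_N\cap L_{N'}$ is the hyperplane $t_e=t_f$ of $L_N$.

\begin{defn}
A \emph{spline} is a family $h=(h_N)_{N\in\M_{2n}}$, where $h_N$ is a polynomial on $L_N$, such that $h_N$ and $h_{N'}$ agree on $L_N\cap L_{N'}$ whenever $N$ and $N'$ are adjacent. Its \emph{support} is the set of $N$ with $h_N\neq0$. It has \emph{degree} $\delta$ if every nonzero $h_N$ is homogeneous of degree $\delta$.
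\end{defn}

\begin{prop}\label{prop:spline}
Let $D$ be taut and let $M\in\M_{2n}$. There is a spline $h^M$ of degree $\binom n2-\cro_D(M)$ such that:
\begin{itemize}
\item[(i)] every matching in its support is $\mu(\sigma)$ for some resolution $\sigma$ of $M$;
\item[(ii)] $h^M_M=\prod(t_e+t_f)$, the product being over the pairs of edges of $M$ that do not cross in $D$.
\end{itemize}
\end{prop}

We would like to weight a resolution by the product, over all crossings, of $1/(t_e+t_f)$, where $e$ and $f$ are the two trails through the crossing. This makes no sense when a trail meets itself. We therefore perturb the factors, and show that the perturbation can be removed after summing.

Fix $M$. Take an indeterminate $z_s$ for each segment $s$ of $M$, and write $z(A)=\sum_{s\in A}z_s$ for a set $A$ of segments. Let $\sigma$ be a resolution with $\mu(\sigma)=N$. We name its trails by the edges of $N$. A \emph{labelling} for $\sigma$ gives a value to each end of each segment so that:
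\begin{itemize}
\item the values at the two ends of a segment $s$ have sum $z_s$;
\item two ends paired by $\sigma$ at a crossing have the same value.
\end{itemize}
A labelling is freely determined by its value at one endpoint of each trail. We start each trail $e$ at its smaller endpoint, with the indeterminate value $t_e$. Let $x^\sigma=(x^\sigma_1,\ldots,x^\sigma_{2n})$ be the resulting values at the vertices. When $z=0$, this is the point of $L_N$ with coordinates $t_e$.

At a crossing $v$ there are two pairs of ends, each with one value. Let $d^\sigma_v$ be the sum of these two values. There are two cases.
\begin{itemize}
\item[(a)] Two distinct trails $e$ and $f$ pass through $v$. Then $d^\sigma_v=t_e+t_f+z(A)$, where $A$ consists of the segments of these two trails that precede $v$.
\item[(b)] One trail passes twice through $v$. Then $d^\sigma_v=z(A)$, where $A\neq\emptyset$ consists of the segments between the two passages.
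\end{itemize}
In both cases $v$ can be recovered from $\sigma$ and $d^\sigma_v$. So, for fixed $\sigma$, the linear forms $d^\sigma_v$ are nonzero and distinct. As their coefficients are $0$ or $1$, no two of them are proportional. Put
$$
W_\sigma=\prod_v\frac1{d^\sigma_v},
$$
where $v$ runs over the crossings of $M$.

Call two resolutions \emph{equivalent} if their trails are the same as sets of segments. Equivalent resolutions have the same $\mu(\sigma)$ and the same $x^\sigma$.

\begin{lem}\label{lem:loops}
The sum of the $W_\sigma$ over an equivalence class can be written as a polynomial divided by a product of forms $t_e+t_f+z(A)$ with $e\neq f$.
\end{lem}

\pf By unique factorization, it is enough to show that the sum has no pole along $z(A)=0$, for each nonempty $A$. A term $W_\sigma$ has such a pole exactly when $d^\sigma_v=z(A)$ for some $v$. This $v$ is then unique, and the pole is simple. One trail of $\sigma$ reads
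$$
\ldots,s_0,\ v,\ s_1,\ldots,s_m,\ v,\ s_{m+1},\ldots\qquad\text{with }A=\{s_1,\ldots,s_m\}.
$$
Replace the pairs $\{s_0,s_1\}$, $\{s_m,s_{m+1}\}$ at $v$ by $\{s_0,s_m\}$, $\{s_1,s_{m+1}\}$. This reverses the part $s_1,\ldots,s_m$ of the trail. It gives an equivalent resolution $\sigma^*\neq\sigma$ with $d^{\sigma^*}_v=z(A)$, and $\sigma^{**}=\sigma$.

The labelling for $\sigma^*$ is obtained from that for $\sigma$ by adding $z(A)$ at both ends of every segment in $A$. Hence, for each $w\neq v$, the forms $d^{\sigma}_w$ and $d^{\sigma^*}_w$ are congruent and nonzero modulo $z(A)$. So $z(A)W_\sigma$ and $z(A)W_{\sigma^*}$ have the same restriction to $z(A)=0$. In characteristic $2$ this means that $W_\sigma+W_{\sigma^*}$ has no pole there.\qed

For $N\in\M_{2n}$ and $G\in K[x_1,\ldots,x_{2n}]$, define
$$
S_N(G)=\sum_{\sigma:\ \mu(\sigma)=N}G(x^\sigma)\,W_\sigma .
$$
The factor $G(x^\sigma)$ is constant on each equivalence class. By Lemma~\ref{lem:loops} we may therefore set $z=0$, and
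\begin{equation}\label{eq:special}
S_N(G)\big|_{z=0}=G|_{L_N}\cdot r_N,\qquad\text{where } r_N:=S_N(1)\big|_{z=0}.
\end{equation}
The rational function $r_N$ is zero or homogeneous of degree $-\cro_D(M)$. Its denominator is a product of powers of the forms $t_e+t_f$.

Now let $N=N_0\cup\{e,f\}$ and $N'=N_0\cup\{e',f'\}$ be adjacent. Choose the names so that $e$ and $e'$ contain the least element $a$ of $e\cup f$. Write $y$ for both $t_e$ and $t_{e'}$, and $u$ for both $t_f$ and $t_{f'}$. We regard all our expressions as rational functions of $u$, with coefficients depending on $y$, on $z$ and on the $t_g$ with $g\in N_0$.

\begin{lem}\label{lem:residue}
For every polynomial $G$,
$$
\Res_{u=y}\big(G|_{L_N}\cdot r_N\big)=\Res_{u=y}\big(G|_{L_{N'}}\cdot r_{N'}\big).
$$
\end{lem}

\pf Let $\rho(F)$ be the sum of the residues of $F$ at the points $u=y+z(A)$, where $A$ runs over all sets of segments. We first prove that
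\begin{equation}\label{eq:rho}
\rho(S_N(G))=\rho(S_{N'}(G)).
\end{equation}
The left side is a sum over the pairs $(\sigma,v)$, where $\mu(\sigma)=N$ and $v$ is a crossing at which the trails $e$ and $f$ meet. The poles of $W_\sigma$ are simple, and $d^\sigma_v$ is monic in $u$. So the term of $(\sigma,v)$ is
\begin{equation}\label{eq:term}
G(x^\sigma)\prod_{w\neq v}\frac1{d^\sigma_w},
\end{equation}
evaluated at the value of $u$ for which $d^\sigma_v=0$. In other words, \eqref{eq:term} is evaluated on the unique labelling that has the value $y$ at $a$, the value $t_g$ at the smaller endpoint of each $g\in N_0$, and the same value on all four ends at $v$.

Cut the trails $e$ and $f$ at $v$. This gives four trails from $v$ to the four vertices of $e\cup f$, and exactly one pairing at $v$ joins these vertices according to $e'$ and $f'$. Using this pairing at $v$, and changing nothing else, we get a resolution $\sigma'$ with $\mu(\sigma')=N'$. The map $(\sigma,v)\mapsto(\sigma',v)$ is a bijection onto the pairs that index the right side of \eqref{eq:rho}. The labelling just described is constant on the ends at $v$, so it is also the labelling attached to $(\sigma',v)$. Thus corresponding terms are equal, which proves \eqref{eq:rho}.

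It remains to set $z=0$. Let $B$ be the ring of rational functions in $y$, $z$ and the $t_g$, $g\in N_0$, whose denominator does not vanish identically at $z=0$. By Lemma~\ref{lem:loops}, we have $S_N(G)=F/(Q_1Q_2)$ with $F\in B[u]$, where $Q_1$ is a product of forms $u+y+z(A)$ and $Q_2$ is a product of forms $u+t_g+z(A)$ with $g\in N_0$. A factor of $Q_1$ and a factor of $Q_2$ differ by a unit of $B$. Hence $Q_1$ and $Q_2$ generate the unit ideal of $B[u]$, and
$$
S_N(G)=\frac{F_1}{Q_1}+\frac{F_2}{Q_2},\qquad F_1,F_2\in B[u].
$$
Now $\rho(S_N(G))$ is the sum of the residues of $F_1/Q_1$ at all its finite poles. This is the coefficient of $u^{-1}$ in the expansion of $F_1/Q_1$ in decreasing powers of $u$. Since $Q_1$ is monic, this coefficient lies in $B$, and taking it commutes with setting $z=0$. At $z=0$ the polynomial $Q_1$ becomes a power of $u+y$, while $Q_2$ does not vanish at $u=y$. Therefore
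$$
\rho(S_N(G))\big|_{z=0}=\Res_{u=y}\big(S_N(G)\big|_{z=0}\big).
$$
The same holds for $N'$, and the lemma follows from \eqref{eq:special} and \eqref{eq:rho}.\qed

\noindent{\it Proof of Proposition~\ref{prop:spline}.}
Let $\Delta_N=\prod(t_e+t_f)$, over all pairs of edges of $N$, and put $h^M_N=\Delta_Nr_N$.

Keep the notation of Lemma~\ref{lem:residue}, and write $e'=\{a,c\}$, so that $c\in f$. For $j\ge1$, the polynomial $G=(x_a+x_c)^j$ vanishes on $L_{N'}$ and equals $(u+y)^j$ on $L_N$. Hence $\Res_{u=y}((u+y)^jr_N)=0$ for all $j\ge1$, so $r_N$ has at most a simple pole along $t_e=t_f$. This applies to any two edges of any $N$. Thus every $h^M_N$ is a polynomial. Moreover,
$$
h^M_N\big|_{u=y}=\Delta_{N_0}\prod_{g\in N_0}(y+t_g)^2\cdot\Res_{u=y}r_N ,
$$
and likewise for $N'$. So Lemma~\ref{lem:residue} with $G=1$ shows that $h^M$ is a spline. Its degree and property (i) are clear from the construction. Since $D$ is taut, only the trivial resolution has $\mu(\sigma)=M$. Hence $1/r_M$ is the product of the $t_e+t_f$ over the crossing pairs, which gives (ii).\qed

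Since $K$ is infinite, we can choose linear forms $\theta_1,\ldots,\theta_n$ on $K^{2n}$ that restrict to a system of coordinates on every $L_N$. Put $R=K[\theta_1,\ldots,\theta_n]$. Restriction identifies $R$ with the ring of polynomials on each $L_N$. In this way the splines form a graded $R$-submodule of $R^{\M_{2n}}$.

A set $X\subseteq\M_{2n}$ is \emph{closed} for a drawing if $\mu(\sigma)\in X$ for every resolution $\sigma$, in that drawing, of a member of $X$.

\begin{lem}\label{lem:basis}
Let $C$ be a taut and full drawing, let $b^M$ be the splines given by Proposition~\ref{prop:spline} for $C$, and let $X$ be closed for $C$. Then every spline with support in $X$ is an $R$-linear combination of the $b^M$ with $M\in X$.
\end{lem}

\pf Order $\M_{2n}$ as in the definition of tautness for $C$. Let $h\neq0$ be a spline with support in $X$, and let $M$ be the greatest element of its support. Take two edges $e$ and $f$ of $M$ that do not cross in $C$. As $C$ is full, we can replace them by two crossing edges on the same four vertices, and get an adjacent matching $N$. Changing the pairing at this one crossing gives a resolution $\sigma$ of $N$ with $\mu(\sigma)=M$. So $N>M$ and $h_N=0$. It follows that $t_e+t_f$ divides $h_M$.

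By Proposition~\ref{prop:spline}(ii), we conclude that $h_M=p\,b^M_M$ for some $p\in R$. The support of $h-p\,b^M$ lies in $X$ and consists of matchings smaller than $M$. The lemma follows by induction.\qed

\begin{prop}\label{prop:compare}
Let $D$ be taut, and let $C$ be taut and full. Let $Y\subseteq X\subseteq\M_{2n}$, where $X$ and $Y$ are closed for $C$, and $X$ is closed for $D$. Then, for every $k$,
$$
\#\{M\in X\setminus Y:\cro_D(M)\le k\}\ \ge\ \#\{M\in X\setminus Y:\cro_C(M)\le k\}.
$$
\end{prop}

\pf Let $U$ (resp.\ $V$) be the set of $M\in X\setminus Y$ with $\cro_D(M)>k$ (resp.\ $\cro_C(M)>k$). We must show that $|U|\le|V|$. Let $h^M$ and $b^M$ be the splines attached to $D$ and $C$.

For $M\in U$, the spline $h^M$ has support in $X$ and degree less than $\binom n2-k$. Apply Lemma~\ref{lem:basis} and take homogeneous components. This shows that $h^M$ is an $R$-linear combination of the $b^N$ with $N\in X$ and $\cro_C(N)>k$.

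Now keep only the coordinates indexed by $X\setminus Y$. This kills $b^N$ for $N\in Y$, because $Y$ is closed for $C$. So the images of the $h^M$, $M\in U$, lie in an $R$-module with $|V|$ generators. These images are linearly independent over $R$: in the order given by the tautness of $D$, the matrix $(h^M_N)_{M,N\in U}$ is triangular with nonzero diagonal. Since $R$ is a domain, $|U|\le|V|$.\qed

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Inequality \eqref{eq:main} is the case of Proposition~\ref{prop:compare} in which $C$ is convex, $X=\M_{2n}$ and $Y=\emptyset$. If $D$ is full, we may exchange $C$ and $D$, and we get equality.

Conversely, suppose that equality holds for all $k$. Then $\sum_M\cro_D(M)=\sum_M\cro(M)$. All pairs of disjoint edges lie in the same number of matchings, so $D$ has $\binom{2n}4$ crossings. In a taut drawing, four vertices carry at most one crossing, since otherwise two adjacent matchings would each arise from a resolution of the other. Hence $D$ is full.\qed

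\section{Proof of Theorem~\ref{thm:max}}

The splines of degree zero give the following fact about pairwise crossing edges.

\begin{lem}\label{lem:route}
Let $D$ be taut, and let $M=M_0\cup M_1$, where $M_0$ and $M_1$ are disjoint and the edges of $M_1$ cross pairwise. For every matching $N_1$ of the vertices of $M_1$, there is a resolution $\sigma$ of $M$ with $\mu(\sigma)=M_0\cup N_1$.
\end{lem}

\pf Let $D_1$ be the drawing induced on the vertices of $M_1$. A resolution of a matching $N$ in $D_1$ extends to a resolution of $M_0\cup N$ in $D$, by taking the trivial pairing at all other crossings. So $D_1$ is taut, and we may assume that $M_0=\emptyset$.

Then $h^M$ has degree $0$, and $h^M_M=1$. Any two matchings are joined by a sequence of adjacent ones, so $h^M_N=1$ for all $N$. Now apply Proposition~\ref{prop:spline}(i).\qed

Fix $k\ge1$ and a symplectic form $\langle\,,\rangle$ on $\mathbb C^{2k}$. To each $M\in\M_{2n}$ attach the multilinear form
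$$
\omega_M(y_1,\ldots,y_{2n})=\prod_{\{a<b\}\in M}\langle y_a,y_b\rangle .
$$
We use the theorem of Rubey and Westbury~\cite{RW} that the $\omega_M$ with $\CR(M)\le k$ form a basis of the $\mathrm{Sp}(2k)$-invariant multilinear forms. In particular, they are linearly independent.

\begin{prop}\label{prop:compare2}
Let $D$ be taut. Let $Y\subseteq X\subseteq\M_{2n}$, where $X$ and $Y$ are closed for the convex drawing, and $X$ is closed for $D$. Then, for every $k\ge1$,
$$
\#\{M\in X\setminus Y:\CR_D(M)\le k\}\ \ge\ \#\{M\in X\setminus Y:\CR(M)\le k\}.
$$
\end{prop}

\pf Let $I(X)$ be the span of the $\omega_M$ with $M\in X$. Suppose that $M=M_0\cup M_1\in X$, where $M_1$ consists of $k+1$ edges that cross pairwise in $D$. The matrix $(\langle y_a,y_b\rangle)$ indexed by the $2k+2$ vertices of $M_1$ has rank at most $2k$, so its Pfaffian vanishes. Hence
$$
\sum_{N_1}\pm\,\omega_{M_0\cup N_1}=0,
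$$
where $N_1$ runs over the matchings of these vertices. By Lemma~\ref{lem:route}, each $M_0\cup N_1$ other than $M$ belongs to $X$ and is smaller than $M$. By induction, $I(X)$ is spanned by the $\omega_M$ with $M\in X$ and $\CR_D(M)\le k$. So the left side of the inequality is at least $\dim I(X)/I(Y)$.

Apply the same argument to the convex drawing, for both $X$ and $Y$. The spanning sets obtained are linearly independent. So the right side equals $\dim I(X)-\dim I(Y)$.\qed

Theorem~\ref{thm:max} is trivial for $k=0$. For $k\ge1$ it is the case $X=\M_{2n}$, $Y=\emptyset$.

\section{Taut drawings and partitions of a given type}

\subsection{Taut drawings}

A drawing in the plane is \emph{separable}~\cite{AOV} if every edge $e$ lies on a simple closed curve $\gamma_e$ that contains no further vertex and meets each other edge at most once, in a crossing or an endpoint.

The \emph{twisted drawing} of Harborth and Mengersen~\cite{HM} can be described on the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$. Choose generic heights $y_1<\cdots<y_{2n}$, and draw the edge $\{a<b\}$ straight from $(0,y_a)$ to $(1,y_b)$. Two edges cross exactly when they form a nesting. In particular, this drawing is full.

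\begin{prop}\label{prop:taut}
The following drawings are taut:
\begin{itemize}
\item[(i)] drawings on a smooth Riemannian surface in which every edge is a shortest path between its endpoints;
\item[(ii)] separable drawings;
\item[(iii)] the twisted drawing.
\end{itemize}
\end{prop}

\pf In each case we give a quantity that is strictly smaller for $\mu(\sigma)$ than for $M$ when $\sigma$ is nontrivial. We then order the matchings by this quantity, breaking ties arbitrarily.

(i) Use the total length. Two geodesics that meet in a single interior point are transversal there. So some trail of a nontrivial resolution has a corner, and it is not a shortest path.

(ii) Let $\varepsilon_e$ be $1$ inside $\gamma_e$, $0$ on $\gamma_e$, and $-1$ outside. Put $d(p,q)=\sum_e|\varepsilon_e(p)-\varepsilon_e(q)|$ and $d(M)=\sum_{\{a,b\}\in M}d(a,b)$. Each $\varepsilon_e$ is monotone along every edge. So $d(M)$ is the sum of the distances between the two ends of each segment of $M$, and $d(\mu(\sigma))\le d(M)$ by the triangle inequality.

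If equality holds, then every $\varepsilon_e$ is monotone along every trail. For $e\in\mu(\sigma)$, the function $\varepsilon_e$ vanishes at both endpoints of the trail $e$, so this trail lies on $\gamma_e$. No edge other than $e$ has two points on $\gamma_e$. Hence the trail is the edge $e$, and $\sigma$ is trivial.

(iii) Compare matchings first by $\sum_{\{a<b\}\in M}(y_b-y_a)$, and then by total length. A resolution cannot increase the first quantity, and it preserves it only if every trail is monotone in height. In that case the trail $\{a<b\}$ is a polygonal path from $(0,y_a)$ to $(1,y_b)$ in the strip $[0,1]\times\mathbb R$. The total length then decreases unless $\sigma$ is trivial.\qed

The next example contains a six-cycle in which all nonadjacent edges cross. It was suggested by Conway's doubling of a triangle.

\begin{prop}
There is a drawing of $K_6$ in the plane with only four matchings without crossings. Hence \eqref{eq:main} does not hold for all drawings.
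\end{prop}

\pf We work on the cylinder $\mathbb R\times(\mathbb R/6\mathbb Z)$, which embeds in the plane. For $i$ modulo $3$, put $a_i=(1,2i)$ and $b_i=(-1,2i)$. Draw $a_ib_i$, $a_ia_{i+1}$ and $b_ib_{i+1}$ as straight edges of length $2$. They form a triangular prism without crossings. Draw $a_ib_{i+1}$ as the polygonal path through
$$
(1,2i),\qquad(-2,2i-1),\qquad(-1,2i+2),
$$
and draw $b_ia_{i+1}$ as its image under $(x,y)\mapsto(-x,y)$.

The first leg of $a_ib_{i+1}$ crosses $b_ia_{i+1}$, $b_ib_{i-1}$ and $b_ia_{i-1}$, once each. The second leg crosses $a_{i+1}b_{i+2}$ once. The interior of $a_ib_{i+1}$ meets nothing else. By symmetry, we have a drawing of $K_6$.

A matching containing $a_ib_{i+1}$ joins $b_i$ to $a_{i+1}$, $b_{i-1}$ or $a_{i-1}$, so it has a crossing. By symmetry, so does a matching containing $b_ia_{i+1}$. Thus the matchings without crossings are the four matchings of the prism. The convex drawing has five.\qed

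\subsection{Partitions of a given type}

For $M\in\M_{2n}$ and $1\le i<2n$, let $\eta_i(M)$ be the number of edges $\{a,b\}$ of $M$ with $a\le i<b$. The sequence $(\eta_i(M))_i$ and the type of $M$ determine each other.

\begin{lem}\label{lem:height}
Let $D$ be a straight-line drawing whose vertices have increasing abscissae, or the twisted drawing. If $\sigma$ is a resolution of $M$, then $\eta_i(\mu(\sigma))\le\eta_i(M)$ for all $i$.
\end{lem}

\pf Separate the vertices $1,\ldots,i$ from the others by a vertical line (resp.\ a horizontal circle) that avoids all crossings. It meets the edges of $M$ in exactly $\eta_i(M)$ points. Each trail joining the two sides uses one of these points, and different trails use different points.\qed

\noindent{\it Proof of Theorem~\ref{thm:perm}.}
Number the red vertices $1,\ldots,n$. Take $X=\M_{2n}$ and $Y=\{M:\eta_n(M)<n\}$. Then $Y$ is closed for the convex drawing, by Lemma~\ref{lem:height}, and $X\setminus Y$ is the set of red--blue matchings. Each of these has the edges $\{i,2n+1-w(i)\}$, $i\in[n]$, for a unique permutation $w$. Its crossings in the convex drawing are the inversions of $w$. Apply Propositions~\ref{prop:compare} and~\ref{prop:compare2}.\qed

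\noindent{\it Proof of Theorem~\ref{thm:type}.}
Delete the singletons. Replace each transient by two nearby points in general position, a closer on the left and an opener on the right. This identifies $\Pi_n(\lambda)$ with the set of all matchings of a certain type $\gamma$. Two edges that shared a transient are now separated by a vertical line, and the other pairs keep their relative position. So the crossing pairs are unchanged, both on $P$ and in convex position.

Let $(\eta_i)_i$ be the sequence attached to $\gamma$. Let $X$ be the set of matchings $M$ with $\eta_i(M)\le\eta_i$ for all $i$, and let $Y$ consist of those for which some inequality is strict. By Lemma~\ref{lem:height}, both sets are closed for both drawings, and $X\setminus Y$ is the set of matchings of type $\gamma$. So Propositions~\ref{prop:compare} and~\ref{prop:compare2} apply to $\Pi_n(\lambda)$.

List $\Pi_n(\lambda)$ once by increasing $\cro$ and once by increasing $\cro_P$, and let $\psi$ send the first list to the second. Then $\cro_P(\psi(\pi))\le\cro(\pi)$. The bijection $\psi'$ is obtained in the same way. Finally, $\cro_P+\nes_P$ and $\cro+\nes$ both count the pairs of edges that are not alignments. This number depends only on $\lambda$, because the alignments correspond to the pairs consisting of a right endpoint $b$ and a left endpoint $c\ge b$. Hence $\nes_P(\psi(\pi))\ge\nes(\pi)$.\qed

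\begin{rmk}
The sets $X$ and $Y$ of this proof are also closed for the twisted drawing, which is taut and full. So Proposition~\ref{prop:compare} applies to the convex and twisted drawings in both orders. Thus $\cro$ and $\nes$ are equidistributed on $\Pi_n(\lambda)$. As their sum is constant there, we recover the symmetric joint distribution of \cite{Kl,KZ}.
\end{rmk}

\subsection{Explicit bounds}

For $\pi\in\Pi_n$, let $\mathrm{sg}(\pi)$, $\mathrm{op}(\pi)$ and $\mathrm{tr}(\pi)$ count its singletons, openers and transients. For a point set $P$ as in Theorem~\ref{thm:type}, put
$$
B_P=\sum_{\pi\in\Pi_n}p^{\cro_P(\pi)}q^{\nes_P(\pi)}u_1^{\mathrm{sg}(\pi)}u_2^{\mathrm{op}(\pi)}v^{\mathrm{tr}(\pi)},
\qquad [j]_{p,q}=\sum_{i=0}^{j-1}p^iq^{j-1-i}.
$$
For points on a parabola, the generating function of these polynomials is the continued fraction of \cite[Section 3.2]{KZ}. Theorem~\ref{thm:type} turns it into a bound for every $P$.

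\begin{cor}
If $0\le p\le q$ and $u_1,u_2,v\ge0$, then $B_P$ is at least the coefficient of $z^n$ in
$$
\cfrac{1}{1-u_1z-\cfrac{u_2[1]_{p,q}z^2}{1-(u_1+[1]_{p,q}v)z-\cfrac{u_2[2]_{p,q}z^2}{1-(u_1+[2]_{p,q}v)z-\cdots}}}\ .
$$
If $0\le q\le p$, the inequality is reversed.
\end{cor}

For matchings, the Touchard--Riordan formula \cite{Tou,Ri} states that
$$
(1-q)^n\sum_{M\in\M_{2n}}q^{\cro(M)}=\sum_{j=-n}^{n}(-1)^j\binom{2n}{n+j}q^{j(j-1)/2}.
$$
Dividing by $(1-q)^{n+1}$ gives the generating function of the right side of \eqref{eq:main}. Replacing $q$ by $1/q$ shows that $\sum_Mq^{\binom n2-\cro(M)}\equiv(1-q)^{-n}$ modulo $q^n$. Theorem~\ref{thm:main} therefore yields the following.

\begin{cor}
In a taut drawing of $K_{2n}$, the number of matchings with at most $k$ crossings is at least
$$
m(n,k)=\sum_{|j|\le n,\ j(j-1)/2\le k}(-1)^j\binom{2n}{n+j}\binom{n+k-j(j-1)/2}{n}.
$$
For $k<n$, the number of matchings with at most $k$ noncrossing pairs of edges is at most $\binom{n+k}{k}$. Both bounds are attained in convex position.
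\end{cor}

For $n\le4$ the minima $m(n,k)$ are:
$$
\begin{array}{c|rrrrrrr}
n\backslash k&0&1&2&3&4&5&6\\ \hline
1&1\\
2&2&3\\
3&5&11&14&15\\
4&14&42&70&90&100&104&105
\end{array}
$$

\begin{thebibliography}{99}
\small

\bibitem{Ai} O. Aichholzer, R. Fabila-Monroy, P. Kindermann, I. Parada, R. Paul, D. Perz, P. Schnider and B. Vogtenhuber, Perfect matchings with crossings, \emph{Algorithmica} 86 (2024), 697--716.

\bibitem{AOV} O. Aichholzer, J. Orthaber and B. Vogtenhuber, Separable drawings: extendability and crossing-free Hamiltonian cycles, arXiv:2410.09922.

\bibitem{As} A. Asinowski, The number of non-crossing perfect plane matchings is minimized (almost) only by point sets in convex position, arXiv:1502.05332.

\bibitem{Bi} S. Billey, Kostant polynomials and the cohomology ring for $G/B$, \emph{Duke Math. J.} 96 (1999), 205--224.

\bibitem{BCES} A. Brookner, D. Corwin, P. Etingof and S. V Sam, On Cohen--Macaulayness of $S_n$-invariant subspace arrangements, arXiv:1410.5096.

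\bibitem{BWW} J. Brundan, W. Wang and B. Webster, The nil-Brauer category, arXiv:2305.03876.

\bibitem{Chen} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{EGL} P. Etingof, E. Gorsky and I. Losev, Representations of rational Cherednik algebras with minimal support and torus knots, \emph{Adv. Math.} 277 (2015), 124--180.

\bibitem{GNT} A. Garc\'{\i}a, M. Noy and J. Tejel, Lower bounds on the number of crossing-free subgraphs of $K_N$, \emph{Comput. Geom.} 16 (2000), 211--221.

\bibitem{GKM} M. Goresky, R. Kottwitz and R. MacPherson, Equivariant cohomology, Koszul duality, and the localization theorem, \emph{Invent. Math.} 131 (1998), 25--83.

\bibitem{HM} H. Harborth and I. Mengersen, Drawings of the complete graph with maximum number of crossings, \emph{Congr. Numer.} 88 (1992), 225--228.

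\bibitem{KZ} A. Kasraoui and J. Zeng, Distribution of crossings, nestings and alignments of two edges in matchings and partitions, \emph{Electron. J. Combin.} 13 (2006), R33.

\bibitem{Kl} M. Klazar, On identities concerning the numbers of crossings and nestings of two edges in matchings, \emph{SIAM J. Discrete Math.} 20 (2006), 960--976.

\bibitem{Ri} J. Riordan, The distribution of crossings of chords joining pairs of $2n$ points on a circle, \emph{Math. Comp.} 29 (1975), 215--222.

\bibitem{RW} M. Rubey and B. W. Westbury, Combinatorics of symplectic invariant tensors, arXiv:1504.02586; see also arXiv:1408.3592.

\bibitem{Tou} J. Touchard, Sur un probl\`eme de configurations et sur les fractions continues, \emph{Canad. J. Math.} 4 (1952), 2--25.

\end{thebibliography}

\end{document}
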